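\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
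\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\va}{\varepsilon}

\begin{document}

\title{\bf Curvature rigidity of noncompact homogeneous Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian manifold whose tensors $R$, $\na R$ and $\na^2R$ agree at each point with those of a homogeneous Einstein manifold of negative scalar curvature is shown to be locally isometric to it, whatever the dimension. The same holds for every solvable metric Lie group of Iwasawa type and, with one more derivative, for every homogeneous expanding Ricci soliton. For Lorentzian Einstein metrics no fixed number of derivatives is enough: for each $k$ we construct complete Ricci-flat metrics which are curvature homogeneous up to order $k$, have a homogeneous model, and are not locally homogeneous.
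\end{abstract}

{\footnotesize
\noindent {\it Mathematics Subject Classification 2020:} 53C30, 53C25, 22E25, 53C50.
}

\section{Introduction}

Let $M_0$ be a homogeneous Riemannian manifold with origin $o$. We say that a Riemannian manifold $M$ is {\it modelled on $M_0$ up to order $k$} if for each $p\in M$ there is a linear isometry $T_oM_0\to T_pM$ which carries the tensors $R,\na R,\dots,\na^kR$ of $M_0$ to those of $M$.

By the work of Singer \cite{Sin} (see also \cite{NicTri}), $M$ is then locally isometric to $M_0$ if $k$ is large enough. The order given by his argument is governed by an integer, the {\it Singer invariant} of $M_0$. It is at most one in dimension four (Kiyota and Tsukada \cite{KiyTsu}), and Jentsch \cite{Jen} has bounded it for $\mathfrak C_0$-spaces by the degree of their minimal polynomial. On the other hand, Meusers \cite{Meu} found solvable metric Lie groups for which it is arbitrarily large.

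The Einstein condition makes a difference. Tricerri and Vanhecke \cite{TriVan1,TriVan2} proved that order zero suffices when $M_0$ is an Einstein symmetric space. Their proof is a computation of $\|\na R\|$ from $R$, and this identifies $M$ only because the value is zero. Among the models which are not Einstein there are solvable groups for which order zero does not suffice (Kowalski, Tricerri and Vanhecke \cite{KowTriVan}).

Our main result is that {\it order two suffices for every homogeneous Einstein manifold of negative scalar curvature}. These spaces include the homogeneous bounded domains with their Bergman metric, the Damek--Ricci spaces and the quaternionic K\"ahler spaces of Alekseevskii. They come in continuous families and have not been classified. However, by theorems of B\"ohm and Lafuente \cite{BohLaf}, Lauret \cite{Lau1} and Heber \cite{Heb}, each of them is an extension of a nilpotent group by commuting selfadjoint derivations. Extensions of this kind of an abelian group are cyclic metric Lie groups in the sense of Gadea, Gonz\'alez-D\'avila and Oubi\~na \cite[Section~5]{GadGonOub}. Like these authors, we work with the homogeneous structure $S$ given by $S_XY=\na_XY$ on left-invariant fields, but the nilradical is now arbitrary.

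Section \ref{prel} contains the notation and reduces the problem to linear algebra (Proposition \ref{criterion}).

In Section \ref{iwa} we study the curvature of the groups of Iwasawa type. Once the square of $S$ is subtracted from it, the remainder is built from a tensor which preserves the grading of the Lie algebra (Lemma \ref{theta}). We use the remainder to produce infinitesimal isometries (Proposition \ref{hinfty}).

In Section \ref{singer} we show that these exhaust the isotropy algebra and that the Singer invariant is at most two (Theorem \ref{thsinger}).

Section \ref{charact} contains the characterizations by curvature of the groups of Iwasawa type (Theorem \ref{thiwa}), of the homogeneous Einstein manifolds of negative scalar curvature (Theorem \ref{theinstein}) and of the homogeneous expanding Ricci solitons (Theorem \ref{thsoliton}).

In Section \ref{lor} we prove that there is no result of this kind for Lorentzian Einstein metrics (Theorem \ref{thlor}). Ricci-flat metrics which are curvature homogeneous up to an arbitrary order, but not locally homogeneous, were found in neutral signature by Gilkey and Nik\v{c}evi\'c \cite{GilNik}. Lorentzian examples of order two, in dimension four and without the Ricci-flat condition, are due to Milson and Pelavas \cite{MilPel}.

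We do not decide whether every curvature homogeneous Riemannian Einstein manifold is locally homogeneous, and we do not know whether order two is optimal in our main result (see Remark \ref{orderone}).

\section{Preliminaries}
\label{prel}

Let $G$ be a metric Lie group, with Lie algebra $\fg$ and inner product $\la\cdot,\cdot\ra$. We write $X*Y=\ad_X^{\,t}Y$, so that
\begin{equation}\label{star}
\la X*v,Y\ra=-\la Y*v,X\ra,\qquad Y*(X*v)-X*(Y*v)=[X,Y]*v.
\end{equation}
If $B$ is a skew-symmetric derivation and $E$ is a selfadjoint derivation, then
\begin{equation}\label{der}
B(X*Y)=X*(BY)+(BX)*Y,\qquad E(X*Y)=X*(EY)-(EX)*Y.
\end{equation}

\begin{lemma}\label{support}
Let $\fw$ be a subspace of $\fg$ and let $v\in\fg$ satisfy $\fg*v\subset\fw$. Then $\fw^\perp*(X*v)\subset\fw$ for all $X\in\fg$.
\end{lemma}
\begin{proof}
For $Y\in\fw^\perp$, the first identity in \eqref{star} gives $Y*v=0$. The second one then gives $Y*(X*v)=[X,Y]*v\in\fw$.
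\end{proof}

The Levi-Civita connection and its curvature are given on $\fg$ by
\begin{equation}\label{SR}
S_XY=\tfrac12\bigl([X,Y]-X*Y-Y*X\bigr),\qquad R(X,Y)=[S_X,S_Y]-S_{[X,Y]}.
\end{equation}
(The sign of $R$ is opposite to that in \cite{GadGonOub}.) Each $A\in\fso(\fg)$ acts on tensors as a derivation $P\mapsto A\cdot P$, and $\na_XP=S_X\cdot P$ if $P$ is left-invariant. Put
\[
\delta_XA=(A\cdot S)_X=[A,S_X]-S_{AX}.
\]
The Lie algebra $\fm$ of skew-symmetric derivations of $\fg$ consists of those $A$ with $\delta_XA=0$ for all $X$. As $[X,Y]=S_XY-S_YX$, the tensor $R$ is a quadratic expression in $S$, and letting $A$ act on this expression we obtain
\begin{equation}\label{AR}
(A\cdot R)(X,Y)=\delta_Y\delta_XA-\delta_X\delta_YA-\delta_{[X,Y]}A.
\end{equation}

Following Singer, consider the Lie algebras
\[
\fh_k=\{A\in\fso(\fg)\,:\,A\cdot\na^jR=0\ \text{ for }\ 0\le j\le k\},\qquad \fh_\infty=\bigcap_k\fh_k .
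\]
Since $(A\cdot\na P)_X=(\delta_XA)\cdot P+S_X\cdot(A\cdot P)$, they satisfy
\begin{equation}\label{chain}
\fh_{k+1}=\{A\in\fh_k\,:\,\delta_XA\in\fh_k\ \text{ for all }X\in\fg\}.
\end{equation}
So any subspace of $\fh_0$ which is stable under all the $\delta_X$, for instance $\fm$, lies in $\fh_\infty$. The {\it Singer invariant} is the least $k$ such that $\fh_k=\fh_\infty$. For $G$ connected and simply-connected, $\fh_\infty$ is the isotropy algebra of the full isometry group.

We shall need Singer's theorem only in the following weak local form \cite{Sin,NicTri}: a Riemannian manifold which is modelled on $G$ up to every order is locally homogeneous. It is then real analytic, and so it is locally isometric to $G$, because the two metrics have the same Taylor series in normal coordinates.

\begin{proposition}\label{criterion}
Let $k\ge1$. Suppose that every linear map $\eta\colon\fg\to\fh_{k-1}$ such that
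\begin{equation}\label{prol}
\delta_Y\eta_X-\delta_X\eta_Y\in\fh_{k-1},\qquad X,Y\in\fg,
\end{equation}
takes its values in $\fh_\infty$. Then every Riemannian manifold $M$ modelled on $G$ up to order $k$ is locally isometric to $G$.
\end{proposition}
\begin{proof}
The orbit map of $(R,\dots,\na^kR)$ under the orthogonal group of $\fg$ is a submersion onto an embedded submanifold. Hence each point of $M$ has a neighbourhood with a smooth orthonormal frame, identifying the tangent spaces with $\fg$, in which $R,\dots,\na^kR$ are constant and equal to those of $G$. Regard $X,Y\in\fg$ as vector fields, and write $\na_XY=\omega_XY$ and $\omega=S+\eta$. For $j\le k-1$ we have $\omega_X\cdot\na^jR=\na_X\na^jR=S_X\cdot\na^jR$, so $\eta_X\in\fh_{k-1}$ at every point. The curvature of $M$ is
\[
R(X,Y)=X(\omega_Y)-Y(\omega_X)+[\omega_X,\omega_Y]-\omega_{\omega_XY-\omega_YX},
\]
and subtracting \eqref{SR} we get
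\[
0=X(\eta_Y)-Y(\eta_X)+[\eta_X,\eta_Y]-\eta_{\omega_XY-\omega_YX}+\delta_Y\eta_X-\delta_X\eta_Y.
\]
The first four terms lie in $\fh_{k-1}$. Thus \eqref{prol} holds at each point, and $\eta$ takes its values in $\fh_\infty$. By induction on $j$, every $\na^jR$ is constant in our frame and equal to that of $G$. Singer's theorem finishes the proof.
\end{proof}

\section{Metric Lie groups of Iwasawa type}
\label{iwa}

\begin{definition}[see \cite{Wol,Heb}]
A solvable metric Lie group is of {\it Iwasawa type} if the orthogonal complement $\fa$ of $\fn=[\fg,\fg]$ is abelian, $\ad_H$ is selfadjoint and nonzero for every nonzero $H\in\fa$, and some $\ad_H$, $H\in\fa$, is positive definite on $\fn$.
\end{definition}

The simplest examples are the cyclic groups $G^n(\alpha_1,\dots,\alpha_{n-1})$ of \cite{GadGonOub} with all $\alpha_i>0$.

From now on, up to Theorem \ref{thiwa}, $G$ is of Iwasawa type. We fix $H\in\fa$ such that $D=\ad_H$ is positive definite on $\fn$. Taking $H$ generic, we may assume that every $\ad_{H'}$, $H'\in\fa$, is a scalar on each eigenspace $\fg_\alpha=\ker(D-\alpha)$. Then
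\[
\fg_0=\fa,\qquad [\fg_\alpha,\fg_\beta]\subset\fg_{\alpha+\beta},\qquad \fg_\alpha*\fg_\beta\subset\fg_{\beta-\alpha},\qquad \fg*\fa=0,
\]
and \eqref{SR} yields the well-known formulas
\begin{equation}\label{flat}
S_{H'}=0,\qquad S_XH'=-[H',X],\qquad R(H',X)=-S_{[H',X]},\qquad H'\in\fa.
\end{equation}
Put
\[
\fc=\{B\in\fso(\fg)\,:\,BH=0,\ [B,D]=0\}.
\]
Each $B\in\fm$ preserves $\fn$, hence $\fa$, and $[B,\ad_{H'}]=\ad_{BH'}$ for $H'\in\fa$. With respect to $\fg=\bigoplus\fg_\alpha$, the left-hand side has zero diagonal blocks and the right-hand side is block diagonal. So both vanish. Thus $\fm$ annihilates $\fa$ and commutes with $\ad_{\fa}$, and in particular $\fm\subset\fc$.

Define $\sigma(X,Y)\in\fg$ by $\la\sigma(X,Y),Z\ra=\la S_ZX,Y\ra$, that is,
\[
\sigma(X,Y)=\tfrac12\bigl(Y*X-X*Y-[X,Y]\bigr).
\]
Our main tool is the tensor
\[
\Omega(X,Y)=R(X,Y)-S_{\sigma(X,Y)}\in\fso(\fg).
\]
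The form
\[
\Omega(X,Y,Z,W)=\la\Omega(X,Y)Z,W\ra=\la R(X,Y)Z,W\ra-\la\sigma(X,Y),\sigma(Z,W)\ra
\]
is skew-symmetric in each pair and is unchanged when the two pairs are exchanged. We refer to the last property as {\it pair symmetry}. Since $\sigma(H',X)=-[H',X]$ for $H'\in\fa$, formula \eqref{flat} shows that $\Omega$ vanishes as soon as one of its arguments lies in $\fa$.

\begin{lemma}\label{theta}
We have
\[
4\,\Omega(X,Y,Z,W)=\Theta(X,Y;Z,W)-\Theta(X,Z;W,Y)-\Theta(X,W;Y,Z),
\]
where
\begin{align*}
\Theta(X,Y;Z,W)={}&\la[X,Y],[Z,W]\ra+\la X*Z,W*Y\ra+\la Z*X,Y*W\ra\\
&-\la Y*Z,W*X\ra-\la Z*Y,X*W\ra .
\end{align*}
Moreover, $\Theta(\fg_\alpha,\fg_\beta;\fg_\gamma,\fg_\va)=0$ unless $\alpha+\beta=\gamma+\va$.
\end{lemma}
\begin{proof}
By \eqref{SR},
\[
\Omega(X,Y,Z,W)=\la S_XZ,S_YW\ra-\la S_YZ,S_XW\ra-\la[X,Y]+\sigma(X,Y),\sigma(Z,W)\ra,
\]
and therefore
\begin{align*}
4\,\Omega(X,Y,Z,W)={}&\la[X,Z]-X*Z-Z*X,\ [Y,W]-Y*W-W*Y\ra\\
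&-\la[Y,Z]-Y*Z-Z*Y,\ [X,W]-X*W-W*X\ra\\
&+\la[X,Y]-X*Y+Y*X,\ [Z,W]+Z*W-W*Z\ra .
\end{align*}
Twelve terms of the expansion pair a bracket with a product $*$. Group them according to the right-hand factor of that product. The three in which it is $W$ add up to
\[
\la-[Y,[X,Z]]+[X,[Y,Z]]+[Z,[X,Y]],\,W\ra=0,
\]
and the Jacobi identity disposes of the other three groups in the same way. The remaining fifteen terms are those in the statement. The last assertion is clear for each of the five terms of $\Theta$.
\end{proof}

\begin{lemma}
For all $v,X,Y\in\fg$,
\begin{align}
\delta_XS_v={}&S_{X*v}+\Omega(v,X),\label{dS}\\
(S_v\cdot R)(X,Y)={}&\delta_Y\Omega(v,X)-\delta_X\Omega(v,Y)\notag\\
&+\Omega(X*v,Y)-\Omega(Y*v,X)-\Omega(v,[X,Y]).\label{dR}
\end{align}
\end{lemma}
\begin{proof}
We have $\delta_XS_v=[S_v,S_X]-S_{S_vX}=R(v,X)-S_{S_Xv}$, and $\sigma(v,X)-S_Xv=X*v$. This is \eqref{dS}. Now insert \eqref{dS} in \eqref{AR}. The terms of the form $S_w$ cancel by \eqref{star}, and \eqref{dR} remains.
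\end{proof}

Consider the subspaces $\fa\subset\fq\subset\fp\subset\fu$ of $\fg$ defined by
\[
\fu=\{v:\Omega(v,\fg)\subset\fc\},\qquad \fp=\{v:\Omega(v,\fg)\subset\fm\},\qquad \fq=\{v\in\fp:\fg*v\subset\fp\}.
\]
Since $\fm$ is a Lie algebra and $\fm\cdot\Omega=0$, the elements of $\fm$ preserve $\fp$, and hence also $\fp^\perp$.

\begin{lemma}\label{graded}
The subspaces $\fu$, $\fp$ and $\fq$ are $D$-invariant. If $v\in\fu\cap\fg_\alpha$ and $Y\in\fg_\beta$, then $\Omega(v,Y)=0$ unless $\alpha=\beta$. In particular,
\begin{equation}\label{Dsym}
\Omega(Dv,Y)=\Omega(v,DY),\qquad v\in\fu,\quad Y\in\fg .
\end{equation}
\end{lemma}
\begin{proof}
For $v\in\fg$, $Y\in\fg_\beta$, $Z\in\fg_\gamma$ and $W\in\fg_\va$, put
\[
a=\Theta(v,Y;Z,W),\qquad b=\Theta(v,Z;W,Y),\qquad c=\Theta(v,W;Y,Z).
\]
By Lemma \ref{theta}, these numbers depend only on the components of $v$ in $\fg_{\gamma+\va-\beta}$, $\fg_{\va+\beta-\gamma}$ and $\fg_{\beta+\gamma-\va}$, respectively. Moreover $4\,\Omega(v,Y,Z,W)=a-b-c$, and similarly after a cyclic permutation of $(Y,Z,W)$.

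Now $v\in\fu$ means that $\Omega(v,\cdot,\cdot,\cdot)$ vanishes whenever its last two arguments lie in different eigenspaces of $D$. Taking the three cyclic permutations together, this amounts to the following conditions.
\begin{enumerate}
\item[(i)] If $\beta,\gamma,\va$ are pairwise distinct, then $a-b-c=b-c-a=c-a-b=0$, that is, $a=b=c=0$.
\item[(ii)] If $\beta\ne\gamma=\va$, then $b-c-a=c-a-b=0$, that is, $a=0$ and $b=c$.
\end{enumerate}
In case (ii), both $b$ and $c$ depend only on the component of $v$ in $\fg_\beta$. Hence each of the resulting equations involves a single component of $v$, and $\fu$ is $D$-invariant.

Let $v\in\fu\cap\fg_\alpha$ and suppose that $\Omega(v,Y,Z,W)\ne0$. Then $\gamma=\va$. If $\beta\neq\gamma$, we have $b=c\ne0$ by (ii), so $\alpha=\beta$. If $\beta=\gamma$, then $a$, $b$ and $c$ all depend only on the component in $\fg_\beta$, and again $\alpha=\beta$.

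For $v\in\fp$ with components $v_\alpha$ it follows that $\Omega(v_\alpha,Y)=\Omega(v,Y_\alpha)\in\fm$, so $\fp$ is $D$-invariant. Finally, if $v\in\fq$ and $X\in\fg_\beta$, the vectors $X*v_\alpha$ are the components of $X*v\in\fp$. They lie in $\fp$, and so $v_\alpha\in\fq$.
\end{proof}

Since $\ker D=\fa\subset\fu$, we also see that $Dv\in\fu$ implies $v\in\fu$.

\begin{lemma}\label{pclosure}
If $v\in\fp$ and $\fp^\perp*v\subset\fp$, then $v\in\fq$. Consequently, $\fg*\fq\subset\fq$.
\end{lemma}
\begin{proof}
The tensor $F=S_v\cdot R$ has pair symmetry. As $v\in\fp$, formula \eqref{dR} reduces to
\begin{equation}\label{F}
F(X,Y)=\Omega(X*v,Y)-\Omega(Y*v,X)-\Omega(v,[X,Y]).
\end{equation}
If $Z,W$ both lie in $\fp$, or both lie in $\fp^\perp$, then each term of $F(Z,W)$ has an argument in $\fp$. So $F(Z,W)$ belongs to $\fm$ and preserves $\fp$.

Fix $X\in\fp$ and $Y\in\fp^\perp$. We claim that $F(X,Y)=0$. For $Z,W$ as above, pair symmetry gives $\la F(X,Y)Z,W\ra=0$. Now let $Z\in\fp$ and $W\in\fp^\perp$, and put $B=\Omega(Z,W)\in\fm$. The last two terms of \eqref{F} lie in $\fm$, so
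\[
\la F(X,Y)Z,W\ra=\Omega(X*v,Y,Z,W)=\la B(X*v),Y\ra .
\]
The derivation $B$ preserves $\fp$, and $\la BU,U'\ra=\la\Omega(U,U')Z,W\ra=0$ for $U,U'\in\fp$. Hence $B$ annihilates $\fp$. In particular $BX=Bv=0$, and $B(X*v)=0$ by \eqref{der}. This proves the claim.

By \eqref{F}, we have $\Omega(X*v,Y)\in\fm$ for $Y\in\fp^\perp$. The same is true for $Y\in\fp$, by the definition of $\fp$. Thus $X*v\in\fp$ for $X\in\fp$, which together with the hypothesis gives $v\in\fq$.

For the last assertion, let $v\in\fq$ and $X\in\fg$. Then $X*v\in\fp$, and $\fp^\perp*(X*v)\subset\fp$ by Lemma \ref{support}. So $X*v\in\fq$.
\end{proof}

\begin{proposition}\label{hinfty}
The space $\fh=\fm+\{S_v:v\in\fq\}$ is contained in $\fh_\infty$.
\end{proposition}
\begin{proof}
By \eqref{dS} and Lemma \ref{pclosure}, $\fh$ is stable under all the $\delta_X$. So it is enough to prove that $F=S_v\cdot R$ vanishes for $v\in\fq\cap\fg_\alpha$.

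By \eqref{F}, all the operators $F(X,Y)$ lie in $\fm$, and Lemma \ref{graded} shows that $F(\fg_\beta,\fg_\gamma)=0$ unless $\beta+\gamma=\alpha$. Moreover, for $H'\in\fa$ and $Y\in\fg_\alpha$,
\[
F(H',Y)=\Omega([H',v],Y)-\Omega(v,[H',Y])=0,
\]
because $\ad_{H'}$ is a scalar on $\fg_\alpha$. Hence $F(v,\cdot)=0$, and by pair symmetry every $B=F(X,Y)$ annihilates $v$. As $B\in\fm$, we get $[B,S_v]=S_{Bv}=0$. Using pair symmetry again,
\[
\la(S_v\cdot F)(X,Y)Z,W\ra=\la[S_v,F(X,Y)]Z,W\ra+\la[S_v,F(Z,W)]X,Y\ra=0 .
\]
Since $S_v$ acts skew-symmetrically on tensors, $\|F\|^2=\la S_v\cdot R,F\ra=-\la R,S_v\cdot F\ra=0$.
\end{proof}

\section{The Singer invariant of a group of Iwasawa type}
\label{singer}

We examine $\fh_0$, $\fh_1$ and $\fh_2$ in turn. As $S_vH=-Dv$, in an expression $A=S_v+B$ with $BH=0$ the operators $S_v$ and $B$ are determined by $A$, and $v$ is determined modulo $\fa$. Formula \eqref{dS} is an expression of this kind.

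\begin{lemma}\label{h0}
Every $A\in\fh_0$ can be written as $A=S_v+B$ with $BH=0$. Then $B\in\fc$ and
\begin{equation}\label{dB}
\delta_{DX}B=\Omega(Dv,X)-\Omega(v,DX),\qquad X\in\fg .
\end{equation}
If $v\in\fu$, then $B\in\fm$.
\end{lemma}
\begin{proof}
Choose $v\in\fn$ such that $B=A-S_v$ satisfies $BH\in\fa$. By \eqref{flat}, $\delta_HC=-S_{CH}$ for any $C\in\fso(\fg)$. So \eqref{dR} gives
\[
(S_v\cdot R)(H,X)=\Omega(Dv,X)-\Omega(v,DX).
\]
This operator annihilates $H$, whence $(B\cdot R)(H,X)H=0$. Since $R(H',X)H''=[H'',[H',X]]$ for $H',H''\in\fa$, this equation reads
\[
[B,D^2]=2D\,\ad_{BH}.
\]
The left-hand side has zero diagonal blocks and the right-hand side is block diagonal. Therefore $BH=0$ and $[B,D^2]=0$. As $D$ is positive semidefinite, $B\in\fc$. Now \eqref{flat} gives $(B\cdot R)(H,X)=-\delta_{DX}B$, and \eqref{dB} follows from $(A\cdot R)(H,X)=0$.

If $v\in\fu$, then $\delta_YB=0$ for $Y\in\fn$, by \eqref{Dsym} and \eqref{dB}. For $Y\in\fa$ we have $\delta_YB=-S_{BY}=0$, because $B$ preserves $\fa=\ker D$. So $B\in\fm$.
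\end{proof}

Adding \eqref{dS} and \eqref{dB} we obtain, for $A=S_v+B\in\fh_0$,
\begin{equation}\label{dA}
\delta_{DX}A=S_{(DX)*v}+\Omega(Dv,X).
\end{equation}

\begin{lemma}\label{h1}
If $A=S_v+B\in\fh_1$ and $BH=0$, then $v\in\fu$, $B\in\fm$ and $S_v\in\fh_1$.
\end{lemma}
\begin{proof}
The operator \eqref{dA} lies in $\fh_0$, so $\Omega(Dv,X)\in\fc$ for all $X$, by Lemma \ref{h0}. Thus $Dv\in\fu$, and so $v\in\fu$. The same lemma gives $B\in\fm\subset\fh_1$.
\end{proof}

The next lemma does for $\fu$ what Lemma \ref{pclosure} does for $\fp$.

\begin{lemma}\label{uclosure}
If $S_v\in\fh_1$ and $\fu^\perp*v\subset\fu$, then $\fg*v\subset\fu$ and $v\in\fp$.
\end{lemma}
\begin{proof}
For $X\in\fg$ put $w=X*v$. By \eqref{dS}, $S_w+\Omega(v,X)\in\fh_0$. Hence Lemma \ref{h0} gives
\begin{equation}\label{dO}
\delta_{DY}\Omega(v,X)=\Omega(Dw,Y)-\Omega(w,DY),\qquad Y\in\fg,
\end{equation}
and also shows that
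\begin{equation}\label{impl}
X*v\in\fu\quad\Longrightarrow\quad\Omega(v,X)\in\fm .
\end{equation}
Let $Y\in\fu^\perp$. Then $DY\in\fu^\perp$, so $(DY)*v\in\fu$, and $\delta_X\Omega(v,DY)=0$ by \eqref{impl}. Evaluate \eqref{dR} on the pair $(X,DY)$. Its left-hand side is zero, and using \eqref{dO} we find
\[
\Omega(Dw,Y)=\Omega\bigl((DY)*v,X\bigr)+\Omega(v,[X,DY]).
\]
The right-hand side lies in $\fc$, because $(DY)*v$ and $v$ belong to $\fu$. For $Y\in\fu$ we have $\Omega(Dw,Y)\in\fc$ by the definition of $\fu$. Thus $Dw\in\fu$, and so $w\in\fu$. Since $X$ was arbitrary, \eqref{impl} gives $v\in\fp$.
\end{proof}

\begin{theorem}\label{thsinger}
The Singer invariant of a metric Lie group of Iwasawa type is at most two. More precisely,
\[
\fh_2=\fh_\infty=\fm+\{S_v\,:\,v\in\fq\}.
\]
\end{theorem}
\begin{proof}
In view of Proposition \ref{hinfty} and Lemmas \ref{h0} and \ref{h1}, we only have to show that $S_v\in\fh_2$ implies $v\in\fq$. For each $X$, the operator $\delta_XS_v=S_{X*v}+\Omega(v,X)$ lies in $\fh_1$. By Lemma \ref{h1}, $v\in\fp$, $\fg*v\subset\fu$ and $S_{X*v}\in\fh_1$. By Lemma \ref{support}, $\fu^\perp*(X*v)\subset\fu$. So Lemma \ref{uclosure} applies to $X*v$ and gives $X*v\in\fp$.
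\end{proof}

\begin{remark}
The isometry groups of Riemannian solvmanifolds were described in Lie-theoretic terms by Gordon and Wilson \cite{GorWil}. The point of Theorem \ref{thsinger} is that a fixed number of derivatives of the curvature detects the isotropy algebra. The Singer invariant need not be zero. Indeed, the complex structure $J$ of a nonsymmetric homogeneous bounded domain lies in $\fh_0$, but not in $\fh_1$, since $\E^{\pi J}=-I$ changes the sign of $\na R$.
\end{remark}

\section{Homogeneous Einstein manifolds and Ricci solitons}
\label{charact}

Singer's theory, applied to Theorem \ref{thsinger}, would call for more than two derivatives of the curvature. The following result allows us to dispense with the additional ones.

\begin{proposition}\label{prolong}
Let $G$ be of Iwasawa type and let $\eta\colon\fg\to\fh_1$ be a linear map such that $\delta_Y\eta_X-\delta_X\eta_Y\in\fh_1$ for all $X,Y\in\fg$. Then $\eta$ takes its values in $\fh_\infty$.
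\end{proposition}
\begin{proof}
By Lemma \ref{h1}, after subtracting a map with values in $\fm$ we may assume that $\eta_X=S_{v_X}$, with $v_X\in\fn$ linear in $X$. Put
\[
d(X,Y)=Y*v_X-X*v_Y .
\]
By \eqref{dS}, the hypothesis and Lemma \ref{h1}, we have $d(X,Y)\in\fu$ and $S_{d(X,Y)}\in\fh_1$.

Suppose that $\fw$ is a subspace containing all the $d(X,Y)$. On $\fw^\perp$, the trilinear form $\la Y*v_X,Z\ra$ is symmetric in $X,Y$ and, by \eqref{star}, skew-symmetric in $Y,Z$. Such a form is zero. Therefore
\begin{equation}\label{braid}
\fw^\perp*v_X\subset\fw\qquad\text{for }X\in\fw^\perp .
\end{equation}

{\it First step.} Take $\fw=\fu$. By \eqref{braid} and Lemma \ref{uclosure}, $\fg*v_Y\subset\fu$ for $Y\in\fu^\perp$. For such $Y$ and any $X\in\fg$ we then have $Y*v_X=X*v_Y+d(X,Y)\in\fu$. Applying Lemma \ref{uclosure} again,
\[
\fg*v_X\subset\fu\quad\text{and}\quad v_X\in\fp\qquad\text{for all }X\in\fg .
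\]
Now Lemma \ref{support} gives $\fu^\perp*d(X,Y)\subset\fu$ for all $X,Y\in\fg$. As $S_{d(X,Y)}\in\fh_1$, a third application of Lemma \ref{uclosure} shows that $d(X,Y)\in\fp$.

{\it Second step.} We may now take $\fw=\fp$. By \eqref{braid} and Lemma \ref{pclosure}, $\fg*v_Y\subset\fp$ for $Y\in\fp^\perp$. For such $Y$ and any $X\in\fg$ we get $Y*v_X=X*v_Y+d(X,Y)\in\fp$. So $v_X\in\fq$ by Lemma \ref{pclosure}, and $\eta_X\in\fh_\infty$ by Proposition \ref{hinfty}.
\end{proof}

This is the hypothesis of Proposition \ref{criterion} for $k=2$, so we have proved:

\begin{theorem}\label{thiwa}
A Riemannian manifold which is modelled up to order two on a metric Lie group of Iwasawa type is locally isometric to that group.
\end{theorem}

We now recall the structure of homogeneous expanding Ricci solitons. They include the homogeneous Einstein manifolds of negative scalar curvature. By B\"ohm and Lafuente's solution of the Alekseevskii conjecture \cite[Section~1]{BohLaf}, each of them is isometric to a solvsoliton. By Lauret \cite[Section~4]{Lau2}, who extended the results of \cite{Heb,Lau1} on the Einstein case, it is then isometric to a simply-connected metric Lie group whose Lie algebra is an orthogonal semidirect sum $\fg=\fa\oplus\fn$ with the following properties.
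\begin{enumerate}
\item[$\bullet$] The ideal $\fn$ is nilpotent, and its Ricci operator is $cI+D_1$, where $c<0$ and $D_1$ is a positive definite derivation.
\item[$\bullet$] The subalgebra $\fa$ is an abelian algebra of selfadjoint derivations of $\fn$, which commute with $D_1$.
\item[$\bullet$] The Ricci operator of $\fg$ is $cI+E$, where $E$ is the derivation which is zero on $\fa$ and equals $D_1-\ad_{H_1}$ on $\fn$, for a certain $H_1\in\fa$. The metric is Einstein if and only if $D_1\in\fa$.
\end{enumerate}
In the Einstein case the group is thus of Iwasawa type, and Theorems \ref{thsinger} and \ref{thiwa} give our main result.

\begin{theorem}\label{theinstein}
Let $M_0$ be a connected homogeneous Einstein manifold of negative scalar curvature, of any dimension. Then the Singer invariant of $M_0$ is at most two, and every Riemannian manifold modelled on $M_0$ up to order two is locally isometric to $M_0$.
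\end{theorem}

A compact, locally homogeneous Einstein manifold of negative scalar curvature is locally symmetric \cite[Section~1]{BohLaf}. Hence:

\begin{corollary}
If $M_0$ is as above and is not symmetric, then no compact Riemannian manifold is modelled on $M_0$ up to order two.
\end{corollary}

For solitons we need one more derivative.

\begin{theorem}\label{thsoliton}
A Riemannian manifold which is modelled up to order three on a connected homogeneous expanding Ricci soliton is locally isometric to it.
\end{theorem}
\begin{proof}
Let $\fg$ and $E$ be as above. By Theorem \ref{theinstein} we may assume that $D_1\notin\fa$. Let $\fg'=\R T\oplus\fg$ be the orthogonal extension with $\|T\|=1$ and $\ad_T=E$. It is of Iwasawa type, and we mark its objects with a prime. For $X,Y\in\fg$,
\[
S'_T=0,\qquad S'_XT=-EX,\qquad S'_XY=S_XY+\la EX,Y\ra T .
\]
Extend each $A\in\fso(\fg)$ by $AT=0$. If $A$ commutes with $E$, as the elements of $\fh_0$ do, then $\delta'_TA=0$ and $\delta'_XA=\delta_XA$ for $X\in\fg$.

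By the Gauss and Codazzi equations and \eqref{flat}, $R'$ is expressed in terms of $R$, $E$ and $\na E$. Since $E=\Ric-cI$, we have $\fh_1\subset\fh_0'$, and then $\fh_2\subset\fh_1'$ by \eqref{chain}. Let $\eta\colon\fg\to\fh_2$ satisfy \eqref{prol} with $k=3$, and put $\eta_T=0$. Proposition \ref{prolong} applies in $\fg'$, and shows that $\eta$ takes its values in
\[
\fe=\{A\in\fh'_\infty\,:\,AT=0,\ [A,E]=0\}.
\]
The Gauss equation gives $\fe\subset\fh_0$. If we show that $\fe$ is stable under the $\delta_X$, then $\fe\subset\fh_\infty$, and Proposition \ref{criterion} finishes the proof.

We know from Section \ref{iwa} that $\fm'\subset\fe$. So, by Theorem \ref{thsinger}, it is enough to consider the elements $S'_v\in\fe$ with $v\in\fq'$. Let $\fw$ be the kernel of $E=\ad_T$ in $\fg'$. The condition $S'_vT=0$ means that $v\in\fw$, and in that case \eqref{der} and \eqref{SR} give $[S'_v,E]Y=E(Y*v)$. Thus, for $v\in\fq'$,
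\[
S'_v\in\fe\quad\Longleftrightarrow\quad v\in\fw\ \text{ and }\ \fg'*v\subset\fw .
\]
If $v$ has these properties, so does $w=X*v$. Indeed, $w\in\fq'\cap\fw$, while $\fw^\perp*w\subset\fw$ by Lemma \ref{support} and $\fw*w\subset\fw$ by \eqref{der}. Hence $\delta_XS'_v=S'_w+\Omega'(v,X)\in\fe$.
\end{proof}

\begin{remark}\label{orderone}
If $G$ is of Iwasawa type and $\na_vR\ne0$ for every nonzero $v\in\fn$, then order one suffices in Theorem \ref{thiwa}. To see this, let $\eta_X=S_{v_X}+B_X$, with $v_X\in\fn$ and $B_XH=0$, satisfy \eqref{prol} for $k=1$. Taking $Y=H$ we get $S_{Dv_X}-\delta_X\eta_H\in\fh_0$. By \eqref{dA} and Lemma \ref{h0}, $v_H\in\fu$ and $B_H\in\fm$. Then $S_{v_H}\in\fh_0$, so $v_H=0$ and $\eta_H\in\fm$. Hence $S_{Dv_X}\in\fh_0$, so $v_X=0$, and $\eta_X\in\fm$ by Lemma \ref{h0}.

We do not know whether order one always suffices, nor whether order zero suffices in the Einstein case. Our method gives no information on compact homogeneous Einstein manifolds.
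\end{remark}

\section{Ricci-flat Lorentzian manifolds}
\label{lor}

A homogeneous Ricci-flat Riemannian manifold is flat \cite{AleKim}, so Theorem \ref{theinstein} remains true when the scalar curvature is zero. In Lorentzian signature the situation is quite different.

\begin{theorem}\label{thlor}
For each $k\ge1$ there is a family $g_\va$, $|\va|<1$, of real analytic, geodesically complete, Ricci-flat Lorentzian metrics on $\R^{8k+33}$ such that: \smallskip

\noindent {\rm (i)} $g_0$ is a left-invariant metric on a solvable Lie group; \smallskip

\noindent {\rm (ii)} each $g_\va$ is modelled on $g_0$ up to order $k$; \smallskip

\noindent {\rm (iii)} $g_\va$ is not locally homogeneous if $\va\ne0$.
\end{theorem}

We start from the cyclic metric Lie group $E(1,1)^3$ and cancel its Ricci curvature by adding flat fibres in which the time direction turns. A turning time direction is familiar from Petrov's homogeneous vacuum metric (see \cite[Chapter~12]{Exact}). Here the turning is described by a minimal isometric immersion of $\R^3$ into a sphere, which we deform by changing its Gram matrix, following the idea of do Carmo and Wallach \cite{CarWal}.

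\begin{proof}
Let $r=2k+6$ and $u_j=\sqrt2\,\bigl(\cos(\pi j/r),\sin(\pi j/r)\bigr)$. Write $x=(x_1,x_2,x_3)=(t,p)\in\R\times\R^2$. Define $\phi=\phi^\va\colon\R^3\to\R^{4r}$ by taking as its $j$th block, $0\le j<r$, the vector
\[
\frac1{\sqrt r}\Bigl(\sqrt{1+(-1)^j\va}\,\cos t,\ \sqrt{1-(-1)^j\va}\,\sin t\Bigr)\otimes\bigl(\cos\la u_j,p\ra,\ \sin\la u_j,p\ra\bigr).
\]
In this proof $\la\cdot,\cdot\ra$ is the Euclidean product. We have
\begin{equation}\label{K}
K(x,x'):=\la\phi(x),\phi(x')\ra=\cos(t-t')\,f(p-p')+\va\cos(t+t')\,\tilde f(p-p'),
\end{equation}
where
\[
f(p)=\frac1{2r}\sum_{j=0}^{2r-1}\E^{\I\la u_j,p\ra},\qquad \tilde f(p)=\frac1{2r}\sum_{j=0}^{2r-1}(-1)^j\E^{\I\la u_j,p\ra}.
\]
Since $\la u_j,p\ra^m$ is a trigonometric polynomial of degree at most $m$ in $\theta_j=\pi j/r$, and $(-1)^j=\E^{\I r\theta_j}$, all the derivatives of $\tilde f$ of order less than $r$ vanish at $0$. So at each point the derivatives of $\phi^\va$ of order at most $k+2$ have the same Gram matrix as those of $\phi^0$. In particular, denoting partial derivatives by subscripts,
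\[
\|\phi\|=1,\qquad\la\phi_i,\phi_j\ra=\delta_{ij}.
\]
It is also clear that $\sum_i\phi_{ii}=-3\phi$.

On $\R^3\times\R^6\times\R^{4r}$, with coordinates $(x,z,y)$, consider the Lorentzian metric
\[
g_\va=\|\D x\|^2+\sum_{i=1}^3\bigl(\E^{2x_i}\D z_i^2+\E^{-2x_i}\D z_{i+3}^2\bigr)+\|\D y\|^2-2\la\phi(x),\D y\ra^2 .
\]
We call the $x$-directions horizontal and the $(z,y)$-directions vertical. Let $h(x)$ be the matrix of the vertical part of $g_\va$, and put $\Psi_i=\frac12h^{-1}\partial_ih$. For constant vertical fields $U,V$ we have
\[
\na_{\partial_i}\partial_j=0,\qquad\na_{\partial_i}U=\na_U\partial_i=\Psi_iU,\qquad \na_VU=-\sum_i g_\va(\Psi_iU,V)\,\partial_i,
\]
and so
\begin{equation}\label{RL}
R(\partial_i,U)\partial_j=(\partial_i\Psi_j+\Psi_i\Psi_j)U.
\end{equation}
On $\R^6$, $\Psi_i$ is diagonal, with entries $1$ and $-1$ in places $i$ and $i+3$ and zeros elsewhere. On $\R^{4r}$ we have $h=h^{-1}=I-2\phi\phi^t$, whence
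\[
\Psi_i=\phi\phi_i^t-\phi_i\phi^t,\qquad\Psi_i\Psi_j=-\delta_{ij}\phi\phi^t-\phi_i\phi_j^t .
\]
As $\tr\Psi_i=0$, the horizontal part of the Ricci tensor is $-\tr(\Psi_i\Psi_j)=-2\delta_{ij}+2\delta_{ij}=0$. The mixed part is zero. The vertical part of the Ricci operator is $-\sum_i\partial_i\Psi_i$, which vanishes because $\sum_i\phi_{ii}=-3\phi$. So $g_\va$ is Ricci-flat.

Along a geodesic, $h(x)(\dot z,\dot y)$ is a constant vector $(a,b)$, and the squared norm $e$ of the velocity is constant. Hence $\|\dot x\|^2\le e+\|b\|^2$. It follows that the position and the velocity remain bounded on bounded intervals, and $g_\va$ is complete.

\smallskip

{\it Proof of} (i) {\it and} (ii). The map $\phi^0$ is equivariant under an orthogonal representation of $\R^3$. So a semidirect product $\R^3\ltimes\R^{6+4r}$ acts simply transitively by isometries of $g_0$. At any point, the equality of the Gram matrices gives an orthogonal transformation of $\R^{4r}$ which takes the $(k+2)$-jet of $\phi^0$ to that of $\phi^\va$. Applied to the variable $y$, it identifies the $(k+2)$-jets of $g_0$ and $g_\va$, and hence the tensors $R,\dots,\na^kR$.

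\smallskip

{\it Proof of} (iii). We first show that the metric determines the vertical distribution. Let $\mathcal N$ be the nullity distribution of $R$, and let $\mathcal V(x)\subset\R^{4r}$ be the span of $\phi$, the $\phi_i$ and the $\phi_{ij}$ at $x$. Its dimension is constant. We claim that $\mathcal N$ is the orthogonal complement of $\mathcal V$ in $\R^{4r}$.

If $U\perp\mathcal V(x)$, the $2$-jet of the metric at $x$ is that of a product with the line $\R U$, so $U\in\mathcal N$. Conversely, since $(z,y)\mapsto(-z,-y)$ is an isometry, $\mathcal N$ is the sum of its horizontal and vertical parts. By \eqref{RL} on $\R^6$, the horizontal part is zero and the vertical part lies in $\R^{4r}$. Put $n_{ij}=\phi_{ij}+\delta_{ij}\phi$, which is orthogonal to $\phi$ and to all the $\phi_l$. For $U\in\R^{4r}$, formula \eqref{RL} becomes
\[
R(\partial_i,U)\partial_j=\la n_{ij}-\delta_{ij}\phi,U\ra\,\phi-\la\phi_i,U\ra\,\phi_j-\la\phi,U\ra\,n_{ij}.
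\]
Since $n_{12}\neq0$, the vanishing of these vectors forces $U\perp\mathcal V$. This proves the claim.

Now consider the tensor $(X,U)\mapsto\na_XU\bmod\mathcal N$, where $U\in\mathcal N$. A section $U(x)$ of $\mathcal N$ satisfies $\Psi_iU=0$. So this tensor vanishes if $X$ is vertical. For $X$ horizontal, it vanishes for all $U$ exactly when the derivatives $\partial_X\phi_{ij}$ lie in $\mathcal V$. This never happens for $X\ne0$. To check it we may take $\va=0$, by the equality of the Gram matrices. The linear relations among the derivatives of $\phi^0$ correspond to the polynomials vanishing on the set of frequencies $\xi=(\pm1,u_j)$, $0\le j<2r$. Put $\zeta=\xi_2+\I\xi_3$. On this set the functions $\xi_1^m\zeta^l$, with $m\in\{0,1\}$ and $|l|\le3$, are linearly independent, and the polynomials of degree at most two span those with $m+|l|\le2$. For real $X\neq0$, the polynomial $\la X,\xi\ra\zeta^2$ involves $\xi_1\zeta^2$ or $\zeta^3$, so it is not in that span.

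Thus the vertical distribution is the kernel of a tensor defined by the metric. Every local isometry preserves it and its orthogonal complement, and so has the form $(x,w)\mapsto(\kappa(x),\lambda(w))$, where $w=(z,y)$ and $\kappa$ is a Euclidean motion. It follows that $\kappa$ preserves the function
\[
\tr\bigl(h(x)^{-1}h(x')\bigr)=2\sum_{i=1}^3\cosh2(x_i-x_i')+4r-4+4K(x,x')^2,
\]
first locally and then, by analyticity, everywhere. As $K$ is bounded, comparison of the growth rates shows that the linear part of $\kappa$ preserves the norm $\max_i|x_i|$. So it is a signed permutation, and $\kappa$ preserves $K^2$.

If $g_\va$ were locally homogeneous, the function $s\mapsto K(x,x+s)^2$ on $\R^3$ would range over a finite set as $x$ varies. By continuity it would not depend on $x$. But for $s=(0,q)$, formula \eqref{K} gives $K(x,x+s)=f(q)+\va\cos(2t)\tilde f(q)$, and $\tilde f$ is not identically zero. Hence $\va=0$.
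\end{proof}

\end{document}
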